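\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\h}{\mathrm h}
\newcommand{\f}{\mathrm f}
\newcommand{\st}{\sigma^{\mathfrak t}}
\newcommand{\hs}{\widehat\sigma}
\DeclareMathOperator{\Hom}{Hom}

\title{Coisotropic torus actions and their central level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
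We give a short proof of the Duistermaat--Pelayo classification of effective
symplectic actions of a torus $T$, with coisotropic principal orbits, on compact
connected manifolds. We obtain the same six invariants and the same explicit model.

The point is that the manifold is determined by its Delzant polytope together with
one level set of the momentum mapping of the Hamiltonian subtorus. This level set is
a principal $T$-bundle over a torus, so the connections which define the invariants
have no singularities. We pass from the level set to the manifold by a \v Cech
argument and Moser's method.
\end{abstract}

\section{Introduction}

Let $T$ be a torus, $\ft$ its Lie algebra, and $T_\Z$ the kernel of
$\exp:\ft\to T$. By a \emph{coisotropic $T$-space} we mean a compact connected
symplectic manifold $(M,\sigma)$ with an effective symplectic action of $T$ which has
a coisotropic principal orbit. An \emph{isomorphism} of such spaces is an equivariant
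symplectomorphism. Duistermaat and Pelayo \cite[Th.~9.4, Th.~9.6]{DP} proved that the
isomorphism classes correspond bijectively to lists of six ingredients, and they built
a model from each list. Our purpose is to give a simpler proof of their result. It is
stated in Theorem \ref{uniquethm}, Theorem \ref{existthm} and Corollary \ref{maincor}.

There are two extreme cases. If the action is Hamiltonian, then $M$ is one of the
toric manifolds which Delzant \cite{De} classified by their momentum polytopes. If the
action is free, then $M$ is a principal torus bundle over a torus, and therefore a
nilmanifold, see Palais and Stewart \cite{PS}. In general there is a maximal
Hamiltonian subtorus $T_\h$, with momentum mapping $\mu$ and polytope $\Delta$, and
$M/T$ is the product of $\Delta$ and a torus $N/P$.

In \cite{DP} the last two ingredients are the curvature and the holonomy of a
connection on the whole regular part of $M$. Its horizontal vector fields may have
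poles along the singular orbits. Much of the work there consists in controlling these
poles, and in integrating some of these vector fields to a fibration of $M$ by Delzant
manifolds.

We use a connection only on the level set $Z$ of $\mu$ over the center of mass of
$\Delta$, which we call the \emph{core} of $M$. The main step is Proposition
\ref{extprop}: two spaces with the same first four ingredients and isomorphic cores are
isomorphic. The action on a core is free, and cores are classified by a computation
with differential forms on $N/P$. One formula then attaches the Delzant manifold of
$\Delta$ to any core. In this way we dispense with the singular lifts, Whitney's
theorem on even functions, the construction of the Delzant submanifolds, the simple
connectivity of toric varieties, and the uniqueness part of Delzant's theorem. The
theory of $V$-parallel spaces in \cite[Sec.~10]{DP} is replaced by a paragraph on
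shortest paths.

No result of \cite{DP} is assumed. Besides textbook facts on compact group actions and
sheaf cohomology, we quote three theorems: the symplectic tube theorem, Delzant's
construction of a manifold from a polytope, and the Hopf--Rinow theorem for length
spaces. The first two are quoted in \cite{DP} as well.

Section \ref{localsec} contains the local model, and Section \ref{orbitsec} describes
the orbit space and the core. The two lemmas of Section \ref{lemmasec} are used in
Section \ref{extsec} for the main step. Cores are classified in Section \ref{connsec},
and the global model is built in Section \ref{modelsec}. Section \ref{classsec} draws
the conclusions. The tube theorem is stated in the appendix, Section \ref{tubesec}.

The individual techniques are known, and our contribution is the reduction to the core
and the resulting economy. The invariants, the group $G$ and the model are those of
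\cite{DP}, and Section \ref{connsec} is the nonsingular case of the arguments in
\cite[Sec.~5 and 7]{DP}. The local structure goes back to Benoist \cite{Be}. Proving
convexity by shortest paths is the method of Condevaux, Dazord and Molino \cite{CDM},
see also Bjorndahl and Karshon \cite{BK} and Birtea, Ortega and Ratiu \cite{BOR}. The
combination of sheaf cohomology with Moser's method \cite{Mo} follows the proof of
Delzant's theorem by Lerman and Tolman \cite{LT}. Degree two classes on the orbit space
appear in the classifications of Duistermaat \cite{Du}, Karshon and Lerman \cite{KL},
and Karshon and Kuroki \cite{KK}. The closest general result is that of Mol
\cite[Th.~1]{Mol}. For Lagrangian orbits, and once the orbit space is known, it
classifies our spaces by a sheaf cohomology group. For recent applications of the
classification, see Henigman \cite{He} and Henigman and Karshon \cite{HK}.

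\section{The local model}\label{localsec}

In this section we introduce the first invariant and describe a neighborhood of an
orbit. The words \emph{invariant} and \emph{equivariant} refer to $T$, and $X_M$ is the
vector field generated by $X\in\ft$. A form is \emph{basic} if it is invariant and its
contraction with every $X_M$ is zero. For an invariant form $\alpha$, Cartan's formula
reads
\begin{equation}\label{cartan}
i_{X_M}d\alpha=-d\,i_{X_M}\alpha .
\end{equation}
The dual of a quotient $V/V'$ is identified with the annihilator of $V'$ in $V^*$.

Let $T$ act effectively and symplectically on a connected symplectic manifold
$(M,\sigma)$. By (\ref{cartan}), $i_{X_M}\sigma$ is closed and $\sigma(X_M,Y_M)$ is a
constant, which we denote by $\st(X,Y)$. Put $\fl=\ker\st$. It contains the Lie algebra
of every stabilizer $T_x$. The formula
\[
\hs(v)(X)=\sigma(v,X_M),\qquad X\in\fl,
\]
defines a closed basic $\fl^*$-valued one-form $\hs$. For each antisymmetric form $\st$
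on $\ft$ we fix, once and for all, a linear complement $\fs$ of $\fl$, and we write
$X=X_\fl+X_\fs$. The form $\st$ is nondegenerate on $\fs$.

The principal orbits are the free ones, and their union is dense. At a free point the
tangent space $\ft_M$ of the orbit meets its symplectic orthogonal $\ft_M^\sigma$ in
$\fl_M=\{X_M\mid X\in\fl\}$. Hence one principal orbit is coisotropic if and only if
\begin{equation}\label{dim}
\dim M=\dim T+\dim\fl ,
\end{equation}
and then $\ft_M^\sigma=\fl_M$ at every free point. From now on $(M,\sigma)$ is a
coisotropic $T$-space.

Let $X_1,\dots,X_m\in\fl$ be a $\Z$-basis of the integral lattice of a subtorus $H$,
with Lie algebra $\fh$, and let $K$ be a subtorus with $T=K\times H$. Let $T$ act on
\[
E=K\times(\fl/\fh)^*\times\C^m
\]
as follows: $K$ translates the first factor, and $\exp(sX_j)$ multiplies $z_j$ by
$e^{2\pi is}$. Let $X_j^*\in\fl^*$ be the forms which are dual to the $X_j$ and vanish
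on $\fl\cap\operatorname{Lie}K$. The mapping
\[
\psi_E(k,\nu,z)=\nu+\pi\sum_j|z_j|^2X_j^*
\]
induces a homeomorphism from $E/T$ onto the cone
\[
C=\{\xi\in\fl^*\mid \xi(X_j)\ge0\text{ for all }j\}.
\]
It maps $E_\epsilon=\{|\nu|<\epsilon,\ |z_j|<\epsilon\text{ for all }j\}$ onto a convex
neighborhood of $0$ in $C$.

\begin{lemma}\label{locallem}
For every $x\in M$ the group $H=T_x$ is a subtorus. Its lattice has a basis
$X_1,\dots,X_m$ with the following property. For every choice of $K$ and all small
$\epsilon$, an equivariant diffeomorphism from an invariant open neighborhood of $x$
onto $E_\epsilon$ takes $x$ to $(1,0,0)$ and $\hs$ to $d\psi_E$.
\end{lemma}

\begin{proof}
We use Theorem \ref{tubethm} and its notation. With $m=\dim H$, the tube has dimension
$\dim T+\dim\fl-2m+\dim W$, so $\dim W=2m$ by (\ref{dim}). An element of $H$ which acts
trivially on $W$ acts trivially on the tube, which contains free points. Hence $H$ acts
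faithfully on $W$. Choose an $H$-invariant compatible complex structure and diagonalize.
Then $W=\C^m$ with $\sigma^W(z,iz)=|z|^2$, and $H$ embeds in $\mathrm U(1)^m$. The
dimensions agree, so $H=\mathrm U(1)^m$, and this defines the $X_j$.

Now take $X\mapsto X_\fh$ to be the projection along $\operatorname{Lie}K$, and identify
$T\times_H((\fl/\fh)^*\times W)$ with $E$. For $X\in\fl$, (\ref{cartan}) shows that the
$X$-component of $\hs$ is the differential of
\[
\eta(X,0,0)=\nu(X)+\tfrac12\sigma^W(z,X_\fh\cdot z)=\psi_E(k,\nu,z)(X).\qedhere
\]
\end{proof}

We call such a neighborhood a \emph{tube} at $x$.

\section{The orbit space and the core}\label{orbitsec}

In this section we determine $Q=M/T$ and single out the level set on which the
remaining invariants are defined.

Let $T_\h$ be a subtorus whose Lie algebra $\ft_\h$ lies in $\fl$. A \emph{Delzant
polytope} is a compact convex polytope $\Delta\subset\ft_\h^*$ which near each vertex
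$v$ coincides with $\{\xi\mid(\xi-v)(X_j)\geq0\text{ for all }j\}$, for some $\Z$-basis
$(X_j)$ of the lattice of $T_\h$. We write
\begin{equation}\label{ND}
N=(\fl/\ft_\h)^*,\qquad D=\{\xi\in\fl^*\mid \xi|_{\ft_\h}\in\Delta\}.
\end{equation}
A \emph{lattice} in $N$ is a discrete cocompact subgroup.

\begin{proposition}\label{orbitprop}
There is a unique triple, consisting of a subtorus $T_\h$ with $\ft_\h\subset\fl$, a
Delzant polytope $\Delta\subset\ft_\h^*$ with center of mass $0$, and a lattice
$P\subset N$, for which there exists a smooth mapping
\[
\psi:M\to\fl^*/P,\qquad d\psi=\hs,
\]
that induces a homeomorphism from $Q$ onto $D/P$. The mapping $\psi$ is unique up to
adding an element of $N/P$, and $\mu=\psi|_{\ft_\h}:M\to\ft_\h^*$ is a momentum mapping
for $T_\h$.

The group $T_\h$ is a stabilizer and contains all the others. The $X_j$ of Lemma
\ref{locallem} are the primitive inward normals of the facets of $\Delta$ through
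$\mu(x)$.
\end{proposition}

\begin{proof}
The mappings $\psi_E$ give charts on $Q$ with convex images in $\fl^*$. On $M$ they are
primitives of $\hs$, so any two differ by a locally constant function. Therefore, on the
universal covering $\widetilde Q$, there is a mapping $\delta:\widetilde Q\to\fl^*$,
unique up to a constant, which is locally a chart plus a constant. Each deck
transformation changes $\delta$ by a constant. Let $P$ be the group of these constants.

Fix a Euclidean norm on $\fl^*$. Let the length of a path in $\widetilde Q$ be that of
its image under $\delta$, and define the distance of two points as the infimum of the
lengths of the paths joining them. A path which leaves a compact chart ball of radius
$r$ about its initial point has length at least $r$. So we obtain a length metric which
induces the given topology. By convexity, $\delta$ is isometric on each chart. The space
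$\widetilde Q$ is locally compact and has a cocompact group of isometries, so it is
complete. The Hopf--Rinow theorem \cite[Prop.~I.3.7]{BH} says that in a complete locally
compact length space any two points are joined by a shortest path. Parametrize such a
path by arc length. Its image under $\delta$ is locally affine, hence is a straight
segment of the same length. It follows that $\delta$ is an isometry from $\widetilde Q$
onto a convex set $D$. In particular $Q=D/P$, and $P$ is discrete because the orbits of
the deck group are. This defines $\psi$.

Let $N$ be the linear span of $P$, which is also its convex hull. Since $D$ is convex and
$D+P=D$, we have $D+N=D$. Let $\ft_\h\subset\fl$ be the annihilator of $N$, and let
$\Delta$ be the image of $D$ in $\ft_\h^*$. Then (\ref{ND}) holds. The set $\Delta$ is
convex, and it is compact because it is a continuous image of $Q$. Subtract a constant
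from $\delta$ so that the center of mass of $\Delta$ is $0$.

Near a point $\xi$ over $\psi(x)$, the set $D$ coincides with $\xi+C$, where $C$ is the
cone of the tube at $x$. Because $D+N=D$, the $X_j$ vanish on $N$, that is,
$X_j\in\ft_\h$. So near $\mu(x)$ the set $\Delta$ is given by the inequalities
$(\,\cdot-\mu(x))(X_j)\geq0$. Thus every point of $\Delta$ has a neighborhood which
contains at most one extreme point, and by compactness $\Delta$ is a polytope. If
$\mu(x)$ is a vertex, then the local cone contains no line, so the $X_j$ span $\ft_\h$.
Hence $\ft_\h$ is the Lie algebra of the torus $T_\h:=T_x$, and $\Delta$ is a Delzant
polytope. Every stabilizer is connected and has its Lie algebra in $\ft_\h$, so it lies
in $T_\h$.

Conversely, for any data as in the statement, $D\to D/P\simeq Q$ is the universal
covering, and the inclusion $D\subset\fl^*$ equals $\delta$ up to a constant. This
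determines $P$, and hence $N$ and $T_\h$. The condition on the center of mass determines
the constant modulo $N$.
\end{proof}

Put $Z=\mu^{-1}(0)=\psi^{-1}(N/P)$. The origin is an interior point of $\Delta$, so the
tubes at points of $Z$ have $m=0$. They show that $Z$ is a submanifold and that
$\lambda=\psi|_Z:Z\to N/P$ is a principal $T$-bundle. With the pull-back $\omega$ of
$\sigma$, it is a core in the following sense. We call it \emph{the core of $M$}.

\begin{definition}\label{coredef}
Let $\st$, $T_\h$ and $P$ be given. A \emph{core} is a principal $T$-bundle
$\lambda:Z\to N/P$ with a closed invariant two-form $\omega$ such that
\[
\omega(X_Z,Y_Z)=\st(X,Y)\quad(X,Y\in\ft),\qquad
\omega(v,X_Z)=d\lambda(v)(X)\quad(X\in\fl).
\]
An \emph{isomorphism of cores} is an equivariant diffeomorphism which preserves the
two-forms. It preserves $d\lambda$, so it covers a translation of $N/P$.
\end{definition}

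\section{Two lemmas on invariant functions and forms}\label{lemmasec}

Both lemmas serve in the proof of Proposition \ref{extprop}. The first is a special case
of a theorem of Haefliger and Salem \cite[Th.~3.1]{HS}, and the second contains a special
case of a theorem of Koszul \cite{Ko}. We give direct proofs.

\begin{lemma}\label{gaugelem}
Let $U\subset M$ be open and invariant, and let $\phi:U\to U$ be a smooth equivariant
mapping which sends each orbit to itself. Then $\phi(x)=g(x)\cdot x$ for a unique smooth
invariant function $g:U\to T$.
\end{lemma}

\begin{proof}
On the dense set of free points $g$ is uniquely determined and invariant. So it suffices
to find a smooth $g$ in a tube, where $\phi(k,\nu,z)=(\phi_0,\nu,\phi_1,\dots,\phi_m)$
and $|\phi_j|=|z_j|$. Regard $u=\phi_j$ as a function of $w=z_j$, with the other
variables as parameters. Differentiating $u(e^{it}w)=e^{it}u(w)$ gives
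$w\,u_w-\bar w\,u_{\bar w}=u$. Therefore
\[
\frac{d}{ds}\bigl(s\,u(sw)\bigr)=2sw\,u_w(sw),\qquad\text{so}\qquad
u(w)=w\int_0^12s\,u_w(sw)\,ds .
\]
Thus $\phi_j=g_jz_j$, with $g_j$ smooth in all variables, and $|g_j|=1$ by continuity.
Take $g=(\phi_0k^{-1},g_1,\dots,g_m)\in K\times\mathrm U(1)^m=T$.
\end{proof}

Let $\mathcal G_M$ be the sheaf on $Q$ of smooth invariant $T$-valued functions on
invariant open subsets of $M$. Let $H^k_{\mathrm b}(M)$ be the cohomology of the complex
of basic forms. Define $\mathcal G_Z$, on $N/P$, and $H^k_{\mathrm b}(Z)$ in the same way.

\begin{lemma}\label{restrlem}
The restriction mappings $H^1(Q,\mathcal G_M)\to H^1(N/P,\mathcal G_Z)$ and
$H^k_{\mathrm b}(M)\to H^k_{\mathrm b}(Z)$ are isomorphisms.
\end{lemma}

\begin{proof}
Invariant partitions of unity show that the sheaves on $Q$ of basic forms, and the sheaf
$\mathcal F$ of smooth invariant $\ft$-valued functions, are fine. The exponential
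sequence $0\to T_\Z\to\mathcal F\to\mathcal G_M\to1$ therefore gives
$H^1(Q,\mathcal G_M)\simeq H^2(Q,T_\Z)$.

The equivariant homotopy $(k,\nu,z)\mapsto(k,s\nu,sz)$ contracts a tube onto an orbit.
Its homotopy operator preserves basic forms, and basic forms of positive degree vanish on
an orbit. So the basic forms resolve the constant sheaf $\R$, and
$H^k_{\mathrm b}(M)\simeq H^k(Q,\R)$.

The same isomorphisms hold for $Z$ over $N/P$, and they commute with restriction. Finally,
$N/P$ is a deformation retract of $Q=D/P\simeq\Delta\times(N/P)$.
\end{proof}

\section{Reduction to the core}\label{extsec}

We now show that the singular orbits carry no information beyond the polytope. If $\phi$
is an equivariant diffeomorphism and $g$ is a smooth invariant $T$-valued function on its
domain, we write $g\cdot\phi$ for $x\mapsto g(x)\cdot\phi(x)$. This is again an
equivariant diffeomorphism, and it induces the same mapping of orbits as $\phi$.

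\begin{proposition}\label{extprop}
Let $(M,\sigma)$ and $(M',\sigma')$ be coisotropic $T$-spaces with the same $\st$,
$T_\h$, $\Delta$ and $P$. If their cores are isomorphic, then so are $M$ and $M'$.
\end{proposition}

\begin{proof}
Let $f:Z\to Z'$ be an isomorphism of cores. After adding an element of $N/P$ to $\psi'$,
we have $\psi'\circ f=\psi$ on $Z$.

\medskip
\emph{Step 1: $f$ extends to an equivariant diffeomorphism $\Phi:M\to M'$ with
$\psi'\circ\Phi=\psi$.} By Proposition \ref{orbitprop}, points of $M$ and $M'$ over the
same $q\in D/P$ have the same $X_j$. They therefore have tubes modeled on the same
$E_\epsilon$, in which both $\psi$ and $\psi'$ become $q+\psi_E$. This yields an open
covering $(Q_a)$ of $D/P$ and equivariant diffeomorphisms
\[
\phi_a:\psi^{-1}(Q_a)\to\psi'^{-1}(Q_a),\qquad\psi'\circ\phi_a=\psi .
\]
Lemma \ref{gaugelem}, applied to $\phi_b^{-1}\circ\phi_a$, gives
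$\phi_a=g_{ab}\cdot\phi_b$ for a \v Cech cocycle $(g_{ab})$ in $\mathcal G_M$.

On the principal bundle $Z$ we have $\phi_a=h_a\cdot f$ with smooth invariant $h_a$, so
there $g_{ab}=h_ah_b^{-1}$. By Lemma \ref{restrlem} the cocycle is trivial on $M$ as
well: after refining the covering, $g_{ab}=g_ag_b^{-1}$. The mappings
$g_a^{-1}\cdot\phi_a$ then patch together to an equivariant diffeomorphism $\Phi$ with
$\psi'\circ\Phi=\psi$.

On $Z$ we have $f=(h\circ\lambda)\cdot\Phi$ for a smooth $h:N/P\to T$. A linear projection
$\fl^*\to N$ induces a retraction $r:\fl^*/P\to N/P$. Replacing $\Phi$ by
$(h\circ r\circ\psi)\cdot\Phi$, we get $\Phi|_Z=f$.

\medskip
\emph{Step 2: $\beta=\Phi^*\sigma'-\sigma$ has an invariant primitive.} The form $\beta$
is closed and invariant, and its pull-back to $Z$ is zero. Because the two spaces have the
same $\st$, and $\Phi^*d\psi'=d\psi$, we have
\begin{equation}\label{beta}
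\beta(X_M,Y_M)=0\quad(X,Y\in\ft),\qquad i_{X_M}\beta=0\quad(X\in\fl).
\end{equation}
For $X\in\ft$ the one-form $i_{X_M}\beta$ is thus closed and basic, and it pulls back to
zero on the connected manifold $Z$. By Lemma \ref{restrlem} it equals $dF_X$, for a unique
invariant function $F_X$ which vanishes on $Z$. Now $F_X$ is linear in $X$ and is zero for
$X\in\fl$. Hence $F_X(x)=\st(X,Y(x))$ for a smooth invariant mapping $Y:M\to\fs$ which
vanishes on $Z$.

The invariant one-form $\gamma_x(v)=\sigma_x(v,Y(x)_M)$ vanishes on $Z$ and satisfies
$\gamma(X_M)=F_X$. By (\ref{cartan}), the closed form $\beta+d\gamma$ is basic. It pulls
back to zero on $Z$, so by Lemma \ref{restrlem} it has a basic primitive. Therefore
$\beta=d\alpha$ with $\alpha$ invariant.

\medskip
\emph{Step 3: Moser's method.} Define an endomorphism $A$ of the tangent bundle by
$\beta(u,v)=\sigma(Au,v)$. At a free point, (\ref{beta}) gives
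\[
\operatorname{im}A\subset\fl_M^\sigma=\ft_M,\qquad
A\,\ft_M\subset\ft_M^\sigma=\fl_M,\qquad A\,\fl_M=0 .
\]
So $A^3=0$ at the free points, and by continuity everywhere. Hence $1+sA$ is invertible,
and $\sigma_s=\sigma+s\beta$ is symplectic, for all $s$. Define invariant vector fields
$v_s$ by $i_{v_s}\sigma_s=-\alpha$. Their flow $\chi_s$ on the compact manifold $M$ is
equivariant, and
\[
\frac d{ds}\chi_s^*\sigma_s=\chi_s^*(d\,i_{v_s}\sigma_s+\beta)=0 .
\]
Thus $(\Phi\circ\chi_1)^*\sigma'=\chi_1^*\sigma_1=\sigma$.
\end{proof}

\section{Connections in the core}\label{connsec}

In this section $\st$, $T_\h$ and $P$ are fixed, and we classify the cores. Forms on $N/P$
are identified with basic forms on $Z$. Recall that a closed form on a torus is
cohomologous to exactly one constant form, namely its average. Wedge products of the
$N$-valued form $d\lambda$ with $\fl$-valued forms are taken with the pairing of
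$N\subset\fl^*$ and $\fl$. For a one-form $a$ and a two-form $c$ on $N/P$ this means
\begin{align*}
(d\lambda\wedge a)(\zeta,\zeta')&=\zeta(a(\zeta'))-\zeta'(a(\zeta)),\\
(d\lambda\wedge c)(\zeta,\zeta',\zeta'')&=\zeta(c(\zeta',\zeta''))
+\zeta'(c(\zeta'',\zeta))+\zeta''(c(\zeta,\zeta')).
\end{align*}

\subsection{Normal connections}

A \emph{connection} in a principal $T$-bundle $\lambda:Z\to N/P$ is an invariant
$\ft$-valued one-form $\theta$ with $\theta(X_Z)=X$. It defines an invariant two-form
\begin{equation}\label{omegatheta}
\omega_\theta(u,v)=\st(\theta_\fs(u),\theta_\fs(v))+(d\lambda\wedge\theta_\fl)(u,v),
\end{equation}
which satisfies the two displayed equations in Definition \ref{coredef}. If $d\theta=-c$
with $c$ an $\fl$-valued form, then $\theta_\fs$ is closed, and so
\begin{equation}\label{domega}
d\omega_\theta=d\lambda\wedge c .
\end{equation}
We call a connection in a core $(Z,\omega)$ \emph{normal} if $\omega=\omega_\theta$ and
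$d\theta=-c$ for a constant $\fl$-valued two-form $c$ on $N/P$.

\begin{lemma}\label{normallem}
Every core has a normal connection $\theta$. The form $c$ does not depend on its choice,
and $d\lambda\wedge c=0$. The normal connections are precisely the forms $\theta+a$, where
$a$ is a closed $\fl$-valued one-form on $N/P$ with $d\lambda\wedge a=0$.
\end{lemma}

\begin{proof}
The equation $\omega=\omega_\theta$ forces
\[
\st(\theta_\fs(v),Y)=\omega(v,Y_Z),\qquad Y\in\fs .
\]
This defines a closed invariant form $\theta_\fs$ with $\theta_\fs(X_Z)=X_\fs$. For
$\theta_\fl$ take the $\fl$-component of any connection, and add a one-form on $N/P$ so
that $d\theta_\fl$ becomes a constant form $-c$. With $\theta=\theta_\fl+\theta_\fs$, the
forms $\omega$ and $\omega_\theta$ have the same contractions with $X_Z$, both for
$X\in\fl$ and for $X\in\fs$. So $\kappa=\omega-\omega_\theta$ is a form on $N/P$. By
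(\ref{domega}), $d\kappa=-d\lambda\wedge c$. An exact constant form is zero, hence
$d\lambda\wedge c=0$ and $\kappa$ is closed.

Every linear form on $N$ is the evaluation at an element of $\fl$. Therefore every
constant two-form on $N/P$ equals $d\lambda\wedge a_0$ with $a_0$ constant, and every
one-form equals $\langle d\lambda,b\rangle$ for a smooth function $b:N/P\to\fl$. It follows
that we can write
\[
\kappa=d\lambda\wedge a_0+d\langle d\lambda,b\rangle=d\lambda\wedge(a_0-db).
\]
For any $\fl$-valued one-form $a$ on $N/P$ we have
$\omega_{\theta+a}=\omega_\theta+d\lambda\wedge a$. So $\theta+a_0-db$ is normal.

Two normal connections have the same $\fs$-component, so they differ by such a form $a$,
with $d\lambda\wedge a=0$. The form $da$ is constant and exact, hence zero, and the two
connections have the same $c$. Conversely, adding a closed $a$ with $d\lambda\wedge a=0$
preserves normality.
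\end{proof}

\subsection{The holonomy}

For an antisymmetric bilinear mapping $c:N\times N\to\fl$, let $G$ be the Lie group
$T\times N$ with the product
\begin{equation}\label{product}
(t,\zeta)(t',\zeta')=\bigl(t\,t'\exp(-c(\zeta,\zeta')/2),\ \zeta+\zeta'\bigr).
\end{equation}
For a mapping $\tau:P\to T$, the set
$\Gamma_\tau=\{(\tau_\zeta^{-1},\zeta)\mid\zeta\in P\}$ is a subgroup of $G$ if and only if
\begin{equation}\label{homc}
\tau_{\zeta'}\,\tau_\zeta=\tau_{\zeta+\zeta'}\exp(c(\zeta',\zeta)/2),
\qquad\zeta,\zeta'\in P .
\end{equation}
Let $\Hom_c(P,T)$ be the set of these $\tau$. Exchanging $\zeta$ and $\zeta'$ shows that it
is empty unless $c(P\times P)\subset T_\Z$. Let $\mathcal A\subset\Hom(P,\ft)$ be the
vector space of the mappings
\[
\zeta\mapsto c(\zeta,\zeta')+a(\zeta),
\]
where $\zeta'\in N$, and $a:N\to\fl$ is linear with $d\lambda\wedge a=0$. The group
$\exp\mathcal A$ acts on $\Hom_c(P,T)$ by pointwise multiplication. We put
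\begin{equation}\label{calT}
\mathcal T=\Hom_c(P,T)/\exp\mathcal A .
\end{equation}

Now let $\theta$ be a normal connection in a core. For $\zeta\in N$ define the invariant
vector field $L_\zeta$ on $Z$ by $d\lambda(L_\zeta)=\zeta$ and $\theta(L_\zeta)=0$. The
equation $d\theta=-c$ says that $[L_\zeta,L_{\zeta'}]=c(\zeta,\zeta')_Z$. This bracket
commutes with all the $L_\zeta$, so by the Campbell--Hausdorff formula the time one flows
satisfy
\begin{equation}\label{bch}
e^{L_\zeta}\circ e^{L_{\zeta'}}=\exp(-c(\zeta,\zeta')/2)\cdot e^{L_{\zeta+\zeta'}} .
\end{equation}
Hence $(t,\zeta)\cdot z=t\cdot e^{L_\zeta}(z)$ is an action of $G$ on $Z$. It is
transitive, because $e^{L_\zeta}$ covers the translation by $\zeta$. The stabilizer of $z$
is $\Gamma_\tau$, where the \emph{holonomy} $\tau$ at $z$ is defined by
$e^{L_\zeta}(z)=\tau_\zeta\cdot z$ for $\zeta\in P$. In particular $\tau\in\Hom_c(P,T)$.

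\begin{proposition}\label{coreprop}
As $z$ and the normal connection vary, the holonomy $\tau$ runs through exactly one orbit
$\overline\tau\in\mathcal T$. The assignment $(Z,\omega)\mapsto(c,\overline\tau)$ is a
bijection from the isomorphism classes of cores onto the pairs with
$c(P\times P)\subset T_\Z$, $d\lambda\wedge c=0$ and $\overline\tau\in\mathcal T$.
\end{proposition}

\begin{proof}
By (\ref{bch}), replacing $z$ by $t\cdot e^{L_{\zeta'}}(z)$ multiplies $\tau_\zeta$ by
$\exp(-c(\zeta,\zeta'))$. Replacing $\theta$ by $\theta+a$, as in Lemma \ref{normallem},
subtracts $a(\zeta)_Z$ from $L_\zeta$. This multiplies $\tau_\zeta$ by $\exp(-\int a)$,
where the integral is over the loop $\lambda(z)+s\zeta$, $0\le s\le1$. As $a$ is closed,
the integral is $\overline a(\zeta)$, where $\overline a$ is the average of $a$. We have
$d\lambda\wedge\overline a=0$, and every constant form with this property occurs as an $a$.
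This proves the first statement. Isomorphisms of cores preserve normal connections, their
curvatures and their holonomies, so the assignment is well defined.

Let $c$ with $d\lambda\wedge c=0$ and $\tau\in\Hom_c(P,T)$ be given. Then $\Gamma_\tau$ is
discrete, and $G/\Gamma_\tau$ is a principal $T$-bundle over $N/P$. The one-form
\begin{equation}\label{thetaG}
\theta_{(t,\zeta)}(\delta t,\delta\zeta)=\delta t+c(\delta\zeta,\zeta)/2,
\qquad(\delta t,\delta\zeta)\in\ft\times N,
\end{equation}
on $G$ is right invariant by (\ref{product}), and $d\theta=-c$. It descends to a connection
in $G/\Gamma_\tau$. By (\ref{domega}), $(G/\Gamma_\tau,\omega_\theta)$ is a core, and
$\theta$ is normal. The form $\theta$ vanishes on the generators of the left
multiplications by the elements $(1,\zeta)$, so these multiplications are the flows
$e^{L_\zeta}$. Since $(1,\zeta)\Gamma_\tau=\tau_\zeta\Gamma_\tau$ for $\zeta\in P$, the
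holonomy at the identity coset is $\tau$. This proves surjectivity.

Finally, let $(Z,\omega)$ be any core with invariants $(c,\overline\tau)$, and let
$\tau\in\overline\tau$. Choose $z$ and a normal connection with holonomy $\tau$. The
diffeomorphism $g\Gamma_\tau\mapsto g\cdot z$ from $G/\Gamma_\tau$ onto $Z$ is
$G$-equivariant, so it matches the vector fields $X_Z$ and $L_\zeta$. It therefore matches
$\theta$ and $d\lambda$, and hence the two-forms (\ref{omegatheta}). This proves injectivity.
\end{proof}

\section{The global model}\label{modelsec}

In this section we build a coisotropic $T$-space from a core and a Delzant polytope
$\Delta\subset\ft_\h^*$ with center of mass $0$.

Delzant's construction \cite[Sec.~3]{De} provides a compact connected symplectic manifold
$(M_\h,\sigma_\h)$ of dimension $2\dim T_\h$, with an action of $T_\h$ and a mapping
$\mu_\h$ from $M_\h$ onto $\Delta$, such that
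\[
d\mu_\h(v)(Y)=\sigma_\h(v,Y_{M_\h}),\qquad Y\in\ft_\h .
\]
The fibers of $\mu_\h$ are the orbits, and the action is free over the interior of $\Delta$.

Choose a linear complement $\ft_\f$ of $\ft_\h$ in $\ft$, and denote $\ft_\h$-components by
a subscript $\h$. Let $(Z,\omega)$ be a core with a normal connection $\theta$. On
$Z\times M_\h$ consider the minimal coupling form, in the sense of Sternberg \cite{St},
\begin{equation}\label{Omega}
\Omega=\omega+d\langle\mu_\h,\theta_\h\rangle+\sigma_\h .
\end{equation}
Let $Z\times_{T_\h}M_\h$ be the quotient by the free action
$t\cdot(z,x)=(t^{-1}\cdot z,t\cdot x)$ of $T_\h$. The torus $T$ acts on it through the first
factor.

\begin{proposition}\label{modelprop}
The form $\Omega$ descends to a symplectic form $\sigma$ on $M=Z\times_{T_\h}M_\h$. The
result is a coisotropic $T$-space with the given $\st$, $T_\h$, $\Delta$ and $P$, and its
core is isomorphic to $(Z,\omega)$.
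\end{proposition}

\begin{proof}
The form $\Omega$ is closed, and it is invariant under the actions on both factors. Write
tangent vectors as $u=X_Z+L_\zeta+v$, with $X\in\ft$, $\zeta\in N$ and $v$ tangent to
$M_\h$. From $\omega=\omega_\theta$ and $d\theta=-c$ we get
\begin{equation}\label{explicit}
\begin{split}
\Omega(u,u')={}&\st(X,X')+\zeta(X'_\fl)-\zeta'(X_\fl)-\mu_\h(c_\h(\zeta,\zeta'))\\
&+d\mu_\h(v)(X'_\h)-d\mu_\h(v')(X_\h)+\sigma_\h(v,v').
\end{split}
\end{equation}
This vanishes if $u=Y_Z-Y_{M_\h}$ with $Y\in\ft_\h$. So $\Omega$ descends to a closed
invariant form $\sigma$ on the compact connected manifold $M$.

Every tangent vector of $M$ is represented by some $u$ with $X\in\ft_\f$. Suppose that this
$u$ is in the kernel of $\Omega$, and test it against the following vectors $u'$.
\begin{itemize}
\item The vectors $v'$ give $v=0$.
\item The vectors $X'_Z$ with $X'\in\fl$ give $\zeta=0$.
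\item The vectors $X'_Z$ with $X'\in\ft$ then give $X\in\fl$.
\item The vectors $L_{\zeta'}$ give $X\in\ft_\h$, and so $X=0$.
\end{itemize}
Hence $\sigma$ is symplectic.

By (\ref{explicit}), $\sigma(X_M,X'_M)=\st(X,X')$. The stabilizer of $[z,x]$ is that of $x$
in $T_\h$, so the action is effective. We have
\[
\dim M=\dim T+\dim N+\dim T_\h=\dim T+\dim\fl,
\]
which is (\ref{dim}). Thus $M$ is a coisotropic $T$-space.

Extend the values of $\mu_\h$ to $\fl$ by zero on $\fl\cap\ft_\f$, and put
$\psi([z,x])=\lambda(z)+\mu_\h(x)$. Taking $u'=X'_Z$ with $X'\in\fl$ in (\ref{explicit})
shows that $d\psi=\hs$. The image of $\psi$ is $D/P$ and its fibers are the orbits, so by
compactness it induces a homeomorphism $M/T\to D/P$. By the uniqueness in Proposition
\ref{orbitprop}, $M$ has the given $T_\h$, $\Delta$ and $P$. Finally, $\mu_\h^{-1}(0)$ is a
single free orbit $T_\h\cdot x_0$. So $z\mapsto[z,x_0]$ is an equivariant diffeomorphism
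from $Z$ onto the core of $M$, and by (\ref{Omega}) it pulls $\sigma$ back to $\omega$.
\end{proof}

\section{The classification}\label{classsec}

\subsection{The invariants are complete}

We collect the data which have appeared, in the order of \cite[Def.~9.1]{DP}.

\begin{definition}\label{listdef}
A \emph{list of ingredients} for $T$ is a sextuple of the following objects.
\begin{itemize}
\item[1)] An antisymmetric bilinear form $\st$ on $\ft$, whose kernel we call $\fl$.
\item[2)] A subtorus $T_\h$ with $\ft_\h\subset\fl$.
\item[3)] A Delzant polytope $\Delta\subset\ft_\h^*$ whose center of mass is $0$.
\item[4)] A lattice $P$ in $N=(\fl/\ft_\h)^*$.
\item[5)] An antisymmetric bilinear mapping $c:N\times N\to\fl$ with
$c(P\times P)\subset T_\Z$ and
\[
\zeta(c(\zeta',\zeta''))+\zeta'(c(\zeta'',\zeta))+\zeta''(c(\zeta,\zeta'))=0,
\qquad\zeta,\zeta',\zeta''\in N .
\]
\item[6)] A point $\overline\tau$ of the set $\mathcal T$ in (\ref{calT}).
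\end{itemize}
The list \emph{of a coisotropic $T$-space} takes 1) from Section \ref{localsec}, 2)--4) from
Proposition \ref{orbitprop}, and 5), 6) from Proposition \ref{coreprop} applied to its core.
\end{definition}

\begin{theorem}[Duistermaat--Pelayo]\label{uniquethm}
Two coisotropic $T$-spaces are isomorphic if and only if they have the same list of
ingredients.
\end{theorem}

\begin{proof}
An isomorphism preserves $\st$ and $\hs$. By the uniqueness in Proposition \ref{orbitprop}
it preserves $T_\h$, $\Delta$, $P$ and $\mu$. It therefore restricts to an isomorphism of
the cores, and so $c$ and $\overline\tau$ agree. Conversely, if the lists are equal, then
the cores are isomorphic by Proposition \ref{coreprop}, and the spaces are isomorphic by
Proposition \ref{extprop}.
\end{proof}

\subsection{Every list occurs}

\begin{theorem}[Duistermaat--Pelayo]\label{existthm}
For each list of ingredients there is a coisotropic $T$-space which has that list.
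\end{theorem}

\begin{proof}
Proposition \ref{coreprop} gives a core with the invariants $c$ and $\overline\tau$. Apply
Proposition \ref{modelprop} to this core and $\Delta$.
\end{proof}

\begin{corollary}\label{maincor}
The isomorphism classes of coisotropic $T$-spaces are in bijection with the lists of
ingredients. For any $\tau\in\overline\tau$, the class of a list is represented by
\[
(G/\Gamma_\tau)\times_{T_\h}M_\h=G\times_{T_\h\Gamma_\tau}M_\h ,
\]
where $\Gamma_\tau$ acts trivially on $M_\h$. On tangent vectors $(\delta t,\delta\zeta,v)$
of $G\times M_\h$, the symplectic form is given by (\ref{explicit}), in which $X$ is the
value of (\ref{thetaG}) and $\delta\zeta$ takes the place of $\zeta$.
\end{corollary}

\begin{proof}
Combine the two theorems, using the core $G/\Gamma_\tau$ from the proof of Proposition
\ref{coreprop}.
\end{proof}

\begin{remark}
Our invariants coincide with those of \cite[Def.~9.3]{DP}. For 1)--3) the definitions are
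the same. The period group of \cite{DP} consists of the velocities of the straight motions
in $M/T$ which close up at time one, and in $D/P$ these form the group $P$.

The invariants 5) and 6) are read off in \cite[Lemma~5.4, Prop.~5.5, Def.~7.10]{DP} from
invariant vector fields $L_\zeta$ on $M$, linear in $\zeta\in N$, which satisfy
\[
\sigma(L_\zeta,X_M)=\zeta(X_\fl),\qquad[L_\zeta,L_{\zeta'}]=c(\zeta,\zeta')_M,\qquad
\sigma(L_\zeta,L_{\zeta'})=-\mu(c_\h(\zeta,\zeta')).
\]
Take the same projection $X\mapsto X_\fl$, and normalize $\mu$ as in 3). Then these vector
fields are tangent to $Z$, and on $Z$ the equations say that they are the horizontal lifts
of a normal connection. So they give our $c$ and our holonomy. In \cite{DP} the space
$\mathcal A$ is defined with symmetric mappings $\fl^*\to\fl$. Their restrictions to $N$ are
exactly our mappings $a$, because a bilinear form on $N\times\fl^*$ which is symmetric on
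$N\times N$ extends to a symmetric form on $\fl^*$.

The model in Corollary \ref{maincor} is that of \cite[Prop.~7.2, Prop.~7.4]{DP}. The
classification is also phrased in \cite[Cor.~9.7]{DP} in the language of categories. Since
the elements of $T$ are automorphisms which the invariants do not record, we read that
statement as the bijection on isomorphism classes proved here.
\end{remark}

\section{The tube theorem for a torus}\label{tubesec}

This appendix states the normal form of Benoist \cite[Prop.~1.9]{Be} and Ortega and Ratiu
\cite{OR} in the case of a torus. It needs no assumption on the orbits.

Let $T$ act symplectically on a connected symplectic manifold $(M,\sigma)$, with $\st$ and
$\fl$ as in Section \ref{localsec}. Let $x\in M$ and $H=T_x$, and choose a linear projection
$X\mapsto X_\fh$ from $\ft$ onto the Lie algebra $\fh$ of $H$. At $x$ form the symplectic
vector space $W=\ft_M^\sigma/(\ft_M^\sigma\cap\ft_M)$, with its symplectic form $\sigma^W$
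and its linear symplectic action of $H$. Let $h\in H$ act on $T\times(\fl/\fh)^*\times W$ by
$(t,\nu,w)\mapsto(th^{-1},\nu,h\cdot w)$, and define a one-form on this manifold by
\[
\eta_{(t,\nu,w)}(X,\delta\nu,\delta w)
=\nu(X_\fl)+\tfrac12\sigma^W(w,\delta w+X_\fh\cdot w).
\]

\begin{theorem}\label{tubethm}
There is an equivariant diffeomorphism from an invariant open neighborhood of the zero
section in $T\times_H((\fl/\fh)^*\times W)$ onto an invariant open neighborhood of $x$,
which maps $[1,0,0]$ to $x$ and has the following property. The pull-back of $\sigma$ to
$T\times(\fl/\fh)^*\times W$ equals $\st+d\eta$, where $\st$ is regarded as a translation
invariant two-form on $T$.
\end{theorem}

\end{document}
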